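\documentclass[aps,prd,10pt,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,bm}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalise]{cleveref}
\crefname{section}{Sec.}{Secs.}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\GN}{G_{\mathrm{N}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Lorentzian black holes from wavelet-transformed quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Lorentzian bulk metric from the Cauchy wavelet transform of an equilibrium quantum field theory (QFT).
The theory may be interacting and need not be conformal or holographic; we assume only power-law scaling of one two-point function at short distances.
Positivity and the Kubo-Martin-Schwinger condition imply that the time and scale directions form an asymptotically anti-de Sitter (AdS) black hole with a smooth horizon, whose Hawking temperature is exactly the temperature of the state.
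The spatial metric is positive under a covariance inequality, which we prove for free fields and, given a condition on the high-frequency spectrum, for any theory once the wavelet order is large enough.
A geodesic criterion fixes the metric uniquely.
Vacuum states give Poincar\'e-invariant domain walls, and thermal conformal field theories in $1+1$ dimensions give exactly the BTZ black hole.
In higher dimensions the boundary stress tensor appears in the metric with the Newton constant of AdS/CFT.
The massless scalar in $1+3$ dimensions gives a black brane in closed form that obeys the null energy condition.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

According to the holographic principle, a gravitating system can be described by a quantum theory in fewer dimensions \cite{hooft1993,susskind1995}. In the anti-de Sitter/conformal field theory (AdS/CFT) correspondence the extra dimension measures the length scale at which the boundary theory is probed \cite{maldacena1998}, and a hot boundary state is represented by a black hole whose Hawking temperature is the boundary temperature \cite{witten1998}. Reverse holography asks how much of this structure can be built from a quantum field theory (QFT) that is not known to have a dual.

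Multiscale representations are a natural place to start. Tensor networks \cite{swingle2012,nozaki2012} and discrete wavelet bases \cite{qi2013,singh2016} organise a boundary state into layers that resemble hyperbolic space. Vedl \emph{et al.}\ \cite{vedl2025} obtained a metric tensor from the continuous wavelet transform. Following a method for recovering geometry from correlations \cite{saravani2016}, they differentiated the Petz-R\'enyi mutual information of two wavelet modes at coincidence, and found asymptotically AdS metrics for free scalar and Dirac fields. Their metrics are Riemannian, have no horizon at finite scale, and rely on the state being Gaussian. The bosonic ones also failed a numerical test for being solutions of Einstein-scalar theory. The authors asked which criterion might single out a prescription. Wavelets have since been applied to interacting fields, with the resulting geometry left for future work \cite{lewis2026}.

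Other constructions overcome some of these limitations. Flow equations give Euclidean AdS for a CFT vacuum \cite{aoki2018}, but for the thermal free scalar they lead to a singular interior in place of a smooth horizon \cite{aoki2023}. The Bures metric of locally excited states reproduces time slices of AdS$_3$ and of the Ba\~nados-Teitelboim-Zanelli (BTZ) black hole in two-dimensional CFTs \cite{suzuki2019}. Inverse scattering and Krylov methods recover a bulk wave equation from the time dependence of a correlator, and they apply to wide classes of non-holographic systems \cite{fan2023,nebabu2026,krylov2026}.

Our main tool is older. Travel times determine a radial metric through an Abel transform \cite{herglotz1907}. Hammersley and Bilson brought this inverse problem to AdS/CFT \cite{hammersley2006,bilson2008}, and it has recently been developed for covariant, timelike and time-dependent entanglement data \cite{chae2026,feng2026,jeong2026}. There the data are supposed to come from a bulk, and the inversion needs a monotone family of turning points. We claim no novelty for the inversion. Our observation is that, for Cauchy wavelet data, the required monotonicity is the positivity of a variance, so it holds in every QFT. The Kubo-Martin-Schwinger (KMS) condition then produces the horizon and fixes its temperature.

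In this work we first explain why coincidence limits give a Riemannian metric and why the obvious Lorentzian repair has the wrong temperature. We then replace them by an integral over finer scales, selected by a geodesic criterion. Our main result, \cref{thm:main}, is that this prescription turns a thermal state of a free or interacting theory into an asymptotically AdS black hole at the correct Hawking temperature. The statement about the time and scale directions needs only short-distance scaling. Positivity of the spatial directions needs a further inequality, which we establish in \cref{thm:positivity} for all the fields considered in Ref.~\cite{vedl2025} and for a general class of interacting ones. Finally, we evaluate the metric for vacuum states and thermal CFTs and examine its matter content.

\section{Background}
\label{sec:background}

Consider a QFT in $D=1+d$ dimensions, in a translation-invariant KMS state $|\Omega\rangle$ at inverse temperature $\beta\in(0,\infty]$. Let $\hat O$ be a Hermitian field, which we call the probe. For a field with several components, such as a Dirac field, we sum the correlators of its Hermitian components. The two-point function is
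\begin{equation}
 \langle\hat O(t,\bm x)\hat O(0)\rangle=\int\ee^{-\ii\omega t+\ii\bm p\cdot\bm x}\,\dd\mu_0(\omega,\bm p),
 \qquad \dd\mu_0\geq0,\qquad
 \dd\mu_0(-\omega,-\bm p)=\ee^{-\beta\omega}\dd\mu_0(\omega,\bm p),
 \label{eq:kms}
\end{equation}
and we take it to be invariant under spatial rotations and reflections.

We transform in time with the Cauchy wavelet of order $n=0,1,2,\dots$, whose frequency profile at scale $a$ is $\omega^n\ee^{-a\omega}$ \cite{daubechies1987,kaiser1994}. In the vacuum this is smearing with a kernel proportional to $(a+\ii t)^{-n-1}$. It is an admissible wavelet for $n\geq1$, and we also allow the Cauchy kernel $n=0$. At finite temperature we use the same profile at negative frequencies, which \cref{eq:kms} permits for $0<a<\beta/2$. If $\hat H$ is the generator of time translations that annihilates $|\Omega\rangle$, the wavelet states and their overlaps are
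\begin{align}
 |t,\bm x,a\rangle&=\hat H^n\ee^{-a\hat H}\hat O(t,\bm x)|\Omega\rangle,
 &
 \langle t,\bm x,a|t',\bm y,b\rangle&=G\big(a+b+\ii(t-t'),\bm x-\bm y\big),
 \label{eq:overlap}\\
 G(\tau,\bm x)&=\int\ee^{-\tau\omega+\ii\bm p\cdot\bm x}\,\dd\mu,
 &
 \dd\mu&=\omega^{2n}\dd\mu_0 .
\end{align}
The measure $\mu$ also satisfies the KMS relation. These states exist without any assumption of Gaussianity, and the overlap is meaningful at unequal times. Write $G(\tau)=G(\tau,\bm 0)$. The state at scale $a=\tau/2$ has the frequency and momentum distribution
\begin{equation}
 \dd\mathbb P_\tau=\ee^{-\tau\omega}\dd\mu/G(\tau),
\end{equation}
whose expectations we denote by $\langle\cdot\rangle_\tau$.

We assume that $G(\tau)$ and $\langle p_1^2\rangle_\tau$ are finite for $0<\tau<\beta$, and that there are constants $\Delta,v>0$ with
\begin{equation}
 \lim_{\lambda\to0}\frac{G(\lambda\tau)}{G(\lambda)}=\tau^{-2\Delta}\quad(\tau>0),
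 \qquad
 \lim_{\tau\to0}\tau^2\langle p_1^2\rangle_\tau=\frac{2\Delta}{v^2}.
 \label{eq:uv}
\end{equation}
This expresses ultraviolet (UV) scaling and allows logarithmic corrections. For a Lorentz scalar with $n=0$, $\Delta$ is the UV scaling dimension and $v=1$. Raising the order by one preserves \cref{eq:uv} and raises $\Delta$ by one (see \cref{app:moments}).

The first thing to try is a coincidence limit. Expanding the modulus of the normalised overlap gives the Fubini-Study metric
\begin{equation}
 \dd s^2_{\rm FS}=\Var_\tau(\omega)\,(\dd t^2+\dd a^2)+\langle p_1^2\rangle_\tau\,\dd\bm x^2,\qquad\tau=2a .
\end{equation}
Its signature cannot be changed by choosing a cleverer measure of correlation. If $I(X,X')$ is extremal in $X'$ at $X'=X$ for every $X$, differentiating $\partial'_\nu I(X,X)=0$ gives $\partial_\mu\partial'_\nu I=-\partial'_\mu\partial'_\nu I$, which is semidefinite.

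What the modulus discards is the phase, which advances by $\langle\omega\rangle_\tau\dd t$. A static particle of mass $\Delta$, in a spacetime with lapse $N$, accumulates the phase $\Delta N\dd t$. This suggests
\begin{equation}
 N=\langle\omega\rangle_{2a}/\Delta,
 \label{eq:lapse}
\end{equation}
and the Lorentzian candidate $-N^2\dd t^2+(2/\Delta)\,\dd s^2_{\rm FS}|_{\dd t=0}$. Its spatial part is the metric of Ref.~\cite{suzuki2019}. The lapse vanishes at $a=\beta/4$, but the surface gravity there is $[2\Var_{\beta/2}(\omega)/\Delta]^{1/2}$. For a free field of mass $m$ this is at least $m\sqrt{2/\Delta}$ at every temperature, so it cannot equal $2\pi/\beta$ in general. We therefore keep \cref{eq:lapse} and look for a better rule for the other components.

\section{Wavelet Moments and the Geodesic Criterion}
\label{sec:criterion}

Our input consists of two moments,
\begin{equation}
 E(\tau)=\frac{\langle\omega\rangle_\tau}{\Delta},\qquad K(\tau)=\frac{\Delta}{\langle p_1^2\rangle_\tau}.
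\end{equation}
Neither depends on the normalisation of the probe. With a dot denoting $\dd/\dd\tau$,
\begin{equation}
 \dot E=-\frac{\Var_\tau(\omega)}{\Delta}<0,\qquad
 \dot K=\frac{\Delta\Cov_\tau(\omega,p_1^2)}{\langle p_1^2\rangle_\tau^2},\qquad
 E(\beta-\tau)=-E(\tau),\qquad K(\beta-\tau)=K(\tau).
 \label{eq:properties}
\end{equation}
The inequality is strict because \cref{eq:uv} excludes a spectrum with only one frequency. Hence $E$ can be used as a coordinate in place of $\tau$, and we write $\tau(E)$ and $K(E)$.

The exponential profile has an entropic meaning. Any distribution $\mathbb P$ with mean frequency $\Delta E(\tau)$ has relative entropy
\begin{equation}
 S(\mathbb P\Vert\mu)=S(\mathbb P\Vert\mathbb P_\tau)-\tau\Delta E(\tau)-\log G(\tau).
\end{equation}
So $\mathbb P_\tau$ is the least biased way of filtering $\mu$ to a prescribed redshift.

In a holographic theory, the correlator of a heavy operator is governed at leading order by the renormalised length $\mathcal L$ of a bulk geodesic \cite{balasubramanian2000,fidkowski2004}. We adopt this relation as the criterion that fixes the metric. Consider smooth static planar metrics whose lapse is monotone in the radial direction,
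\begin{equation}
 \dd s^2=-N^2\dd t^2+\rho(N)^2\dd N^2+R(N)^2\dd\bm x^2,\qquad \rho,\ R^{-1}=O(N^{-1})\ \text{ as }N\to\infty .
 \label{eq:metric}
\end{equation}
Let $\mathcal L(\tau,\bm x)$ be the length, in the Euclidean section, of the geodesic that joins two boundary points with separation $(\tau,\bm x)$. We require
\begin{equation}
 \log G(\tau,\bm x)=-\Delta\,\mathcal L(\tau,\bm x)+\text{const}+o(|\bm x|^2),\qquad 0<\tau<\beta/2 .
 \label{eq:criterion}
\end{equation}
This is an exact condition on the metric, imposed at whatever value $\Delta$ has. As we show in \cref{app:reconstruction}, its only possible solution is
\begin{equation}
 N=E(2a),\qquad
 \rho=\frac1\pi\int_0^{2a}\frac{E(\tau)\,\dd\tau}{\sqrt{E(\tau)^2-N^2}},\qquad
 R^2=\frac{\rho}{\sigma},\qquad
 \sigma=\frac1\pi\int_0^{2a}\frac{\dot K(\tau)\,\dd\tau}{\sqrt{E(\tau)^2-N^2}} .
 \label{eq:reconstruction}
\end{equation}
The lapse agrees with \cref{eq:lapse}, and the metric at scale $a$ depends only on the moments at scales no coarser than $a$.

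The integral over scales is unavoidable. Add to $\tau(E)$ a small smooth function $\chi$ supported in $[E_1,E_2]$, with $E_1>0$ and $\int\chi\,\dd E=0$. At the scales where $E<E_1$, the functions $G$, $E$ and $K$ are unchanged, but
\begin{equation}
 \delta\rho(N)=-\frac{N^2}{\pi}\int\frac{\chi(E)\,\dd E}{(E^2-N^2)^{3/2}},\qquad N<E_1,
\end{equation}
is generally nonzero. No formula that uses only the moments near a single scale can therefore recover every bulk from its geodesic data.

\section{Moment-derived metric for equilibrium states}
\label{sec:equilibrium}

It remains to decide whether \cref{eq:reconstruction} defines a spacetime when the theory has no known dual.

\begin{theorem}
\label{thm:main}
Let $\beta<\infty$ and assume \cref{eq:uv}. The metric given by \cref{eq:metric,eq:reconstruction} has the following properties.
\begin{enumerate}
\item[(i)] The function $\rho$ is positive for $0<a\leq\beta/4$. The Lorentzian metric $-N^2\dd t^2+\rho^2\dd N^2$ extends smoothly through a bifurcate Killing horizon at $a=\beta/4$, with surface gravity
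\begin{equation}
 \kappa=2\pi/\beta .
\end{equation}
The inverse spatial metric $R^{-2}=\sigma/\rho$ is smooth across this horizon.
\item[(ii)] As $a\to0$, the metric is asymptotically Lorentzian AdS$_{D+1}$ of unit radius: $aN\to1$, $N\rho\to1$ and $R/N\to1/v$, and the curvature tends to that of AdS.
\item[(iii)] If $\sigma>0$ for all $N\geq0$, the full metric is a smooth Lorentzian black brane, and it is the only metric of the form \eqref{eq:metric} that satisfies \cref{eq:criterion}. Otherwise no such metric exists that is regular up to and including the horizon.
\item[(iv)] A sufficient condition for $\sigma>0$ is
\begin{equation}
 \Cov_\tau(\omega,p_1^2)\geq0\qquad\text{for }0<\tau<\beta/2 .
 \label{eq:cov}
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in \cref{app:moments,app:reconstruction}, but the value of $\kappa$ can be read off directly. The KMS condition makes the mean frequency vanish at $\tau=\beta/2$, so $N=0$ at $a=\beta/4$. There the integrand for $\rho$ in \cref{eq:reconstruction} equals one. Thus $\rho(0)=\beta/2\pi$ whatever the dynamics, and $\kappa=1/\rho(0)$. The remaining scales, $\beta/4<a<\beta/2$, have $N<0$. Extending $\rho$ and $\sigma$ as even functions of $N$ identifies them with the second exterior of the black hole.

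\subsection{Positivity of the spatial metric}

\Cref{eq:cov} says that coarser wavelets select smaller momenta. Let $h(\omega)$ be the conditional mean of $p_1^2$ at fixed absolute frequency $\omega$. It depends on neither $n$ nor $\tau$. In \cref{app:positivity} we prove the following.

\begin{theorem}
\label{thm:positivity}
(a) If $h$ is nondecreasing, \cref{eq:cov} holds for every wavelet order.
(b) Suppose that $h$ is bounded on bounded intervals, and is nondecreasing and unbounded above some frequency $\omega_0$. Then \cref{eq:cov} holds for all sufficiently large $n$.
\end{theorem}

Part (b) makes no monotonicity assumption below $\omega_0$, where bound states, transport peaks and strong coupling may shape the spectrum. In a scale-invariant spectrum $h\propto\omega^2$, so the hypothesis concerns only the manner in which the theory approaches its UV limit.

Part (a) covers free fields of any mass, for which $h=(\omega^2-m^2)/d$. With $\omega_p=\sqrt{\bm p^2+m^2}$, the scalar and Dirac correlators are, up to constants,
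\begin{equation}
 G_{\rm b}(\tau)=\int\dd^dp\;\omega_p^{2n-1}\frac{\cosh\omega_p(\frac\beta2-\tau)}{\sinh\frac12\beta\omega_p},\qquad
 G_{\rm f}(\tau)=\int\dd^dp\;\omega_p^{2n}\frac{\cosh\omega_p(\frac\beta2-\tau)}{\cosh\frac12\beta\omega_p}.
\end{equation}
The large-$p$ behaviour gives \cref{eq:uv} with $\Delta_{\rm b}=n+(d-1)/2$, $\Delta_{\rm f}=n+d/2$ and $v^2=d/(2\Delta+1)$. For the scalar we take $n\geq1$ when $d=1$, and also when $d=2$ and $m=0$, so that $\Delta>0$ and the integral converges. Every thermal state studied in Ref.~\cite{vedl2025} thus yields a Lorentzian black brane at its own temperature.

\subsection{Vacuum states}

At $\beta=\infty$ the same formulas apply for $N>M/\Delta$, where $M$ is the lowest mass created by the probe. The wavelet singles out a time direction, but the metric does not retain this choice.

\begin{theorem}
\label{thm:vacuum}
In a Lorentz-invariant vacuum, for a scalar probe with $n=0$ satisfying \cref{eq:uv},
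\begin{equation}
 \dd s^2=\rho(N)^2\dd N^2+N^2(-\dd t^2+\dd\bm x^2),\qquad\rho>0 .
\end{equation}
If also $G(\lambda\tau)/G(\lambda)\to\tau^{-2\Delta_{\rm IR}}$ as $\lambda\to\infty$, with $\Delta_{\rm IR}>0$, then $N\rho\to\Delta_{\rm IR}/\Delta$ as $N\to0$.
\end{theorem}

No covariance condition is needed here (see \cref{app:reconstruction}). A renormalisation group flow between fixed points becomes a Poincar\'e-invariant domain wall between AdS spaces with radii $1$ and $\Delta_{\rm IR}/\Delta$. In Ref.~\cite{vedl2025}, by comparison, a mass warps time and space differently even in the vacuum.

\section{Moment-derived metric for conformal field theories}
\label{sec:cft}

In this section the probe is a scalar primary, $n=0$ and $\kappa=2\pi/\beta$. The closed forms below all follow from one pair of integrals. By \cref{eq:abelform},
\begin{equation}
 \frac{\dd\tau}{\dd E}=-\frac{2}{E^2+c_1}\ \Rightarrow\ \rho=(N^2+c_1)^{-1/2},
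 \qquad
 K=\frac{2}{E^2+c_2}\ \Rightarrow\ \sigma=(N^2+c_2)^{-3/2}.
 \label{eq:pair}
\end{equation}

\subsection{Conformal field theories in 1+1}

Conformal symmetry fixes $G\propto(\cosh\kappa x-\cos\kappa\tau)^{-\Delta}$ on the line. Hence $E=\kappa\cot(\kappa\tau/2)$ and $K=2/(E^2+\kappa^2)$, which is \cref{eq:pair} with $c_1=c_2=\kappa^2$. In terms of $r=R=\kappa/\sin\kappa a$,
\begin{equation}
 \dd s^2=-(r^2-\kappa^2)\dd t^2+\frac{\dd r^2}{r^2-\kappa^2}+r^2\dd x^2 .
\end{equation}
This is exactly the planar BTZ black hole \cite{btz1992}, for every central charge and every scalar primary. It solves the vacuum Einstein equations with negative cosmological constant. In particular the massless boson and Dirac fermion, probed by $\partial_+\hat\phi\,\partial_-\hat\phi$ and $\hat{\bar\Psi}\hat\Psi$, have the same geometry at all scales.

\subsection{Conformal field theories in 1+d}

For $d\geq2$ symmetry no longer fixes the thermal correlator, but the operator product expansion (OPE) fixes the metric near the boundary. Let $\varepsilon$ and $P$ be the energy density and pressure, and let $C_T$ be the coefficient of the stress tensor two-point function in the normalisation of Ref.~\cite{osborn1994}.

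\begin{theorem}
\label{thm:stress}
Consider a unitary CFT with a discrete spectrum and a single conserved spin-two current. For any scalar primary probe, as $N\to\infty$,
\begin{equation}
 \frac{N^2}{R^2}=1-\frac{\mathcal M}{N^D}+o(N^{-D}),\qquad
 \mathcal M=\frac{16\pi\GN}{D}(\varepsilon+P),\qquad
 8\pi\GN=\frac{\Gamma(D+2)}{(D-1)\,\pi^{D/2}\,\Gamma(D/2)\,C_T}.
 \label{eq:stress}
\end{equation}
If no scalar of dimension at most $D$, other than the identity, contributes to the thermal OPE, then also $N\rho=1-\tfrac12(D-1)\mathcal MN^{-D}+o(N^{-D})$.
\end{theorem}

The derivation is in \cref{app:boundary}. These are the expansions of the AdS-Schwarzschild brane, $N^2=r^2-\mathcal Mr^{2-D}$ with $R=r$, at the same energy density. The relation between $\GN$ and $C_T$ is the one found in Einstein gravity \cite{liu1998}. Agreement between the stress tensor term of the OPE and a bulk geodesic is known for holographic theories \cite{rodriguez2021}. \Cref{eq:stress} requires neither a large central charge nor a heavy probe, and it is unaffected by scalar condensates.

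When a dual does exist and the moments are replaced by their leading geodesic approximation, uniqueness implies that \cref{eq:reconstruction} returns the nonlinear dual metric. This holds on any range $N>N_0$ that is swept out by the dominant geodesics. For the AdS$_5$ brane with horizon radius $r_h$, the geodesic data are
\begin{equation}
 \frac{\dd\tau}{\dd E}=-\frac{2E^2}{E^4+4r_h^4},\qquad K=\frac1{r_h^2}\arctan\frac{2r_h^2}{E^2},
\end{equation}
the first of which is equivalent to the correlator of Refs.~\cite{fidkowski2004,rodriguez2021}. \Cref{eq:abelform} gives $\rho-\ii r_h^2\sigma=(N^2+2\ii r_h^2)^{-1/2}$. Setting $N^2=r^2-r_h^4/r^2$ turns the right side into $(r+\ii r_h^2/r)^{-1}$. Then $R=r$ and $\rho\,\dd N=\dd r/N$, so the entire exterior is recovered.

\subsection{The bulk matter content}

For the massless scalar in $1+3$ dimensions, $\Delta=1$ and
\begin{equation}
 G\propto\frac{\sinh\kappa|\bm x|}{|\bm x|\,(\cosh\kappa|\bm x|-\cos\kappa\tau)} .
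\end{equation}
Expanding in $\bm x$ gives $E=\kappa\cot(\kappa\tau/2)$ and $K=2/(E^2+\kappa^2/3)$. By \cref{eq:pair}, the metric is
\begin{equation}
 \dd s^2=-N^2\dd t^2+\frac{\dd N^2}{N^2+\kappa^2}+\frac{(N^2+\kappa^2/3)^{3/2}}{(N^2+\kappa^2)^{1/2}}\,\dd\bm x^2 .
 \label{eq:freebrane}
\end{equation}
It has $N^2/R^2=1-\kappa^4/6N^4+\dots$. This checks \cref{thm:stress}, since $C_T=1/3\pi^4$ gives $\GN=15\pi$ and $\varepsilon+P=\kappa^4/360\pi^2$. Continued through the horizon, \cref{eq:freebrane} ends at a spacelike curvature singularity at $N^2=-\kappa^2/3$.

Let a prime denote the derivative along the proper radial distance, $\rho^{-1}\dd/\dd N$. The Ricci tensor of \cref{eq:metric} is diagonal, and in an orthonormal frame
\begin{equation}
 \mathcal R_{tt}+\mathcal R_{rr}=-d\,\frac NR\Big(\frac{R'}{N}\Big)',\qquad
 \mathcal R_{tt}+\mathcal R_{xx}=\frac{Q'}{NR^d},\qquad Q=R^{d-1}(RN'-NR').
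 \label{eq:nec}
\end{equation}
The null energy condition holds exactly when both combinations are nonnegative. For \cref{eq:freebrane}, with $y=N^2$ and $\kappa=1$,
\begin{equation}
 \frac{R'}{N}=\frac{y+4/3}{(y+1/3)^{1/4}(y+1)^{3/4}},\qquad
 Q=\frac13\Big(\frac{y+1/3}{y+1}\Big)^{5/4}.
\end{equation}
The first function has logarithmic derivative $\frac1{y+4/3}-\frac1{4(y+1/3)}-\frac3{4(y+1)}<0$, and the second is increasing. Both inequalities therefore hold strictly throughout the exterior.

It follows that the exterior solves a gravity-matter model with positive kinetic terms. For the Lagrangian $\mathcal R-\frac12(\partial\varphi)^2-V(\varphi)-\frac14Z(\varphi)F^2$ with radial electric flux $q\neq0$, the two combinations in \cref{eq:nec} equal $\varphi'^2/2$ and $q^2/(2ZR^{2d})$. They determine a strictly monotone $\varphi$ and a positive $Z$. The third Einstein equation determines $V$, and the scalar equation follows from the Bianchi identity. The flux is an effective source here and is not identified with a boundary charge.

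\section{Discussion and Conclusion}
\label{sec:discussion}

We have obtained a Lorentzian metric from two moments of a wavelet-transformed field, for free and interacting theories in any dimension. Each feature of the black hole comes from a general property of the state. The phase of the wavelet overlap supplies the lapse, the positivity of the frequency variance supplies the radial metric, and the KMS condition supplies the horizon and its temperature. The geodesic criterion answers, within static planar geometries, the question of how to select a prescription \cite{vedl2025}. Its price is a dependence on all finer scales, which we showed to be necessary.

The construction has limits. The metric generally depends on the probe and on the wavelet order, although the Hawking temperature does not, and the results of \cref{sec:cft} for BTZ and for $\mathcal M$ are the same for all scalar primaries. A similar probe dependence has been seen numerically in the Ising model \cite{basu2026}. At finite $\Delta$ the metric encodes the correlator through geodesic lengths, and we do not claim that a local bulk field propagates on it. Nor does the horizon area always give the entropy: for \cref{eq:freebrane}, $R(0)^3/4\GN$ is $3^{-5/4}$ times the thermal entropy density.

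Two questions seem the most pressing. We do not know whether $\sigma$ can fail to be positive at low wavelet order in a relativistic thermal state. It would also be valuable to treat inhomogeneous and time-dependent states, for which the Abel transform must be replaced by a more general inverse problem.

\appendix

\section{Asymptotics of the wavelet moments}
\label{app:moments}

Let $G_2(\tau)=G(\tau)\langle p_1^2\rangle_\tau$, and define
\begin{equation}
 g_\lambda(z)=\frac{G(\lambda z)}{G(\lambda)},\qquad k_\lambda(z)=\frac{\lambda^2G_2(\lambda z)}{G(\lambda)} .
\end{equation}
Both are Laplace transforms of positive measures. They are therefore holomorphic for $0<\operatorname{Re}z<\beta/\lambda$, bounded in modulus by their values at $\operatorname{Re}z$, and convex on the real axis. By \cref{eq:uv} they converge for real $z$, as $\lambda\to0$, to $z^{-2\Delta}$ and $(2\Delta/v^2)z^{-2\Delta-2}$. Convexity bounds them on a compact interval by their endpoint values. Vitali's theorem then gives locally uniform convergence on $\operatorname{Re}z>0$, together with all derivatives.

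Raising the wavelet order by one replaces $G$ and $G_2$ by their second derivatives. It therefore preserves \cref{eq:uv}, with $\Delta\to\Delta+1$ and a new positive $v$.

Since the limits have no zeros,
\begin{equation}
 \lambda E(\lambda z)=-\frac{\partial_zg_\lambda}{\Delta g_\lambda}\to\frac2z,\qquad
 \lambda^{-2}K(\lambda z)=\frac{\Delta g_\lambda}{k_\lambda}\to\frac{v^2z^2}{2},
\end{equation}
again with all derivatives. The first limit has nonzero derivative, so the inverse functions converge in the same way. For every $j\geq0$, as $E\to\infty$,
\begin{equation}
 \frac{\dd^j\tau}{\dd E^j}=(1+o(1))\frac{\dd^j}{\dd E^j}\frac2E,\qquad
 \frac{\dd^jK}{\dd E^j}=(1+o(1))\frac{\dd^j}{\dd E^j}\frac{2v^2}{E^2}.
 \label{eq:symbol}
\end{equation}

For $\beta<\infty$, \cref{eq:properties} and $E\sim2/\tau$ show that $E$ is a real-analytic diffeomorphism from $(0,\beta)$ onto $\mathbb R$. The function $\tau(E)-\beta/2$ is odd and $K(E)$ is even. Consequently $\tau_E\equiv\dd\tau/\dd E$ and $K$ are real-analytic functions of $y=E^2$ on an interval $(-y_0,\infty)$ with $y_0>0$. By \cref{eq:symbol}, their $j$th derivatives in $y$ are $O(y^{-1-j})$.

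For $\beta=\infty$, $E$ maps $(0,\infty)$ diffeomorphically onto $(M/\Delta,\infty)$, because $\mathbb P_\tau$ concentrates at the bottom of the spectrum as $\tau\to\infty$.

\section{Metric reconstruction formula}
\label{app:reconstruction}

\subsection{Abel inversion and uniqueness}

For functions of $y$, define $\Ab[f](y)=\int_0^\infty f(y+u^2)\,\dd u$. If $f$ is continuous and $O(y^{-3/2})$, polar coordinates give
\begin{equation}
 \Ab[\Ab[f]](y)=\frac\pi4\int_y^\infty f(y')\,\dd y' .
\end{equation}
So $\Ab$ is injective on such functions, on any half-line. If $k\to0$ at infinity and $\partial_yk$ is continuous and $O(y^{-2})$, the equation $2\Ab[f]=k$ has the unique solution
\begin{equation}
 f=-\frac2\pi\Ab[\partial_yk].
 \label{eq:inverse}
\end{equation}

A geodesic in the Euclidean section of \cref{eq:metric}, with arc length $l$, conserves $E=N^2\dd\tau/\dd l$ and $\bm J=R^2\dd\bm x/\dd l$. It obeys
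\begin{equation}
 \rho^2(\dd N/\dd l)^2=1-E^2/N^2-\bm J^2/R^2 .
\end{equation}
We renormalise its length by subtracting twice the radial distance from a fixed reference surface to the cutoff. The first variation formula gives $\dd\mathcal L=E\,\dd\tau+\bm J\cdot\dd\bm x$. At $\bm J=0$ the geodesic turns at $N=E$, and $\dd l=\rho\,\dd u$ with $N^2=E^2+u^2$. Its endpoint separation is therefore
\begin{equation}
 \tau=2E\,\Ab[\rho/y](E^2)+O(\bm J^2),\qquad
 \bm x=2\bm J\,\Ab[\rho/R^2](E^2)+O(|\bm J|^3).
\end{equation}
On the boundary side, $-\partial_\tau\log G=\Delta E(\tau)$ and $-\partial_{x_1}^2\log G=\Delta/K(\tau)$ at $\bm x=0$. Thus \cref{eq:criterion} holds if and only if the conserved quantity $E$ is the moment $E(\tau)$ and
\begin{equation}
 2\Ab[\rho/y]=\tau/E,\qquad 2\Ab[\rho/R^2]=K .
\end{equation}
By \cref{eq:inverse,eq:symbol}, the unique solution is
\begin{equation}
 \frac\rho y=-\frac2\pi\Ab[\partial_y(\tau/E)],\qquad
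 \frac{\rho}{R^2}=\sigma=-\frac2\pi\Ab[\partial_yK].
 \label{eq:solution}
\end{equation}
To simplify the first expression, note that $\Ab[\tau/E](N^2)=\int_1^\infty\tau(Nw)(w^2-1)^{-1/2}\dd w$. Differentiating gives $\partial_y\Ab[\tau/E]=\Ab[\tau_E]/2y$. Hence
\begin{equation}
 \rho(N)=-\frac1\pi\int_0^\infty\tau_E(N^2+u^2)\,\dd u,\qquad
 \sigma(N)=-\frac2\pi\int_0^\infty(\partial_yK)(N^2+u^2)\,\dd u ,
 \label{eq:abelform}
\end{equation}
where the integrands are regarded as functions of $y=E^2$. Changing the variable from $u$ to $\tau$ gives \cref{eq:reconstruction}.

\subsection{Proof of Theorem \ref{thm:main}}

Since $\tau_E<0$, we have $\rho>0$. The bounds in \cref{app:moments} allow differentiation under the integrals in \cref{eq:abelform}. So $\rho$ and $\sigma$ are smooth functions of $y=N^2$ on $(-y_0,\infty)$. At $N=0$,
\begin{equation}
 \rho(0)=-\frac1\pi\int_0^\infty\frac{\dd\tau}{\dd E}\,\dd E=\frac{\beta}{2\pi}\equiv\frac1\kappa .
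\end{equation}
The function $\psi(y)=\int_0^y(\kappa\rho-1)\,\dd y'/y'$ is therefore smooth near $y=0$. Define $r_*=(\log y+\psi)/2\kappa$, so that $\dd r_*=\rho\,\dd N/N$, and set $U_\pm=\pm\ee^{\kappa(r_*\pm t)}$. Then
\begin{equation}
 -U_+U_-=y\,\ee^{\psi(y)},\qquad
 -N^2\dd t^2+\rho^2\dd N^2=-\kappa^{-2}\ee^{-\psi}\dd U_+\dd U_-,\qquad
 \partial_t=\kappa(U_+\partial_{U_+}-U_-\partial_{U_-}).
\end{equation}
The first relation makes $y$ a smooth function of $U_+U_-$ near zero. The second shows that the metric is smooth and nondegenerate there. The third identifies $U_+U_-=0$ as a bifurcate Killing horizon with surface gravity $\kappa$. This proves (i).

For (ii), substitute $u=Nw$ in \cref{eq:abelform}. Dominated convergence and \cref{eq:symbol} give
\begin{equation}
 N\rho\to\frac2\pi\int_0^\infty\frac{\dd w}{1+w^2}=1,\qquad
 N^3\sigma\to\frac{4v^2}\pi\int_0^\infty\frac{\dd w}{(1+w^2)^2}=v^2 .
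 \label{eq:limits}
\end{equation}
The same argument shows that all derivatives of $N\rho$ and $N^3\sigma$ with respect to $\log N$ tend to zero. The metric and its curvature thus approach those of $\dd N^2/N^2+N^2(-\dd t^2+\dd\bm x^2/v^2)$. Also $aN\to1$, since $E\sim2/\tau$.

Part (iii) follows from (i) and from \cref{eq:solution}, which forces $R^2=\rho/\sigma$. Under \cref{eq:cov} we have $\partial_yK\leq0$ for $y>0$, with strict inequality at large $y$ by \cref{eq:symbol}. Then \cref{eq:abelform} gives $\sigma>0$ for all $N\geq0$, which proves (iv).

\subsection{Proof of Theorem \ref{thm:vacuum}}

Again $\rho>0$ because $\tau_E<0$. By the K\"all\'en-Lehmann representation, $G(\tau,\bm x)$ depends only on $\tau^2+\bm x^2$. So $\partial_{x_1}^2G=\tau^{-1}\partial_\tau G$ at $\bm x=0$, which means $K=\tau/E$. The two right sides in \cref{eq:solution} then coincide, and $R^2=N^2$.

Under the infrared hypothesis, the argument of \cref{app:moments} applies as $\lambda\to\infty$. It gives $E\to0$ and $E^2\tau_E\to-2\Delta_{\rm IR}/\Delta$. Thus $E^2\tau_E$ is bounded on $(0,\infty)$, and dominated convergence as in \cref{eq:limits} gives $N\rho\to\Delta_{\rm IR}/\Delta$.

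\section{The covariance inequality}
\label{app:positivity}

Here we prove \cref{thm:positivity}. Put $\eta=\beta/2-\tau\in(0,\beta/2)$. The measure $\ee^{-\beta\omega/2}\dd\mu_0$ is even in $\omega$. Let $\nu$ be its image under $(\omega,\bm p)\mapsto|\omega|$; all conditions on $h$ are understood $\nu$-almost everywhere. Under $\mathbb P_\tau$, the absolute frequency has a distribution proportional to
\begin{equation}
 \dd W(\omega)=\omega^{2n}\cosh(\eta\omega)\,\dd\nu(\omega),
\end{equation}
and $\langle p_1^2\rangle_\tau$ is the mean of $h$. With $T(\omega)=\omega\tanh\eta\omega$, differentiation gives
\begin{equation}
 \Cov_\tau(\omega,p_1^2)=\partial_\eta\langle p_1^2\rangle_\tau
 =\frac{\iint[h(\omega)-h(\omega')][T(\omega)-T(\omega')]\,\dd W(\omega)\dd W(\omega')}{2(\int\dd W)^2}.
 \label{eq:double}
\end{equation}
Since $T$ is increasing, the integrand is nonnegative when $h$ is nondecreasing. This proves (a).

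For (b), choose $\omega_1>\omega_0$ so that $h\geq\sup_{[0,\omega_0]}h$ above $\omega_1$. The integrand in \cref{eq:double} is then nonnegative outside the square $[0,\omega_1]^2$. Inside the square, $h$ and $\cosh\eta\omega$ are bounded and $0\leq T\leq\eta\omega_1^2$. The square therefore contributes at least $-C\eta\,\omega_1^{4n}$ to the numerator, with $C$ independent of $n$ and $\eta$.

Because $h$ is unbounded, there are disjoint compact intervals $I<I'$ in $[2\omega_1,\infty)$, both of positive $\nu$-measure, with $\inf_{I'}h>\sup_Ih$. For $\omega\in I$ and $\omega'\in I'$,
\begin{equation}
 T(\omega')-T(\omega)\geq(\omega'-\omega)\tanh\eta\omega\geq c'\eta
\end{equation}
with $c'>0$, uniformly for $0<\eta<\beta/2$. These pairs contribute at least $c\,\eta\,(2\omega_1)^{4n}$, with $c>0$ independent of $n$ and $\eta$. The numerator is positive for all $\eta$ as soon as $2^{4n}c>C$.

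\section{Near-boundary expansion}
\label{app:boundary}

Here we prove \cref{thm:stress}. Let $\xi^2=\tau^2+\bm x^2$. The thermal OPE converges for $\xi<\beta$, where we differentiate it term by term \cite{iliesiu2018}. A primary of dimension $\Delta'$ and even spin $\ell$ contributes a multiple of $\xi^{\Delta'-2\Delta}C_\ell^{(D/2-1)}(\tau/\xi)$, where $C_\ell^{(D/2-1)}$ is a Gegenbauer polynomial. For $\ell\geq2$, unitarity gives $\Delta'\geq D-2+\ell$, with equality only for conserved currents. The stress tensor is thus the leading operator with spin.

The Ward identity fixes its contribution relative to the identity to be \cite{osborn1994,iliesiu2018}
\begin{equation}
 -\frac{D\Delta}{d\,\mathrm{vol}(S^d)\,C_T}\,\xi^{D-2}x^\mu x^\nu\langle T_{\mu\nu}\rangle,
\end{equation}
where $\langle T_{\tau\tau}\rangle=-\varepsilon$, $\langle T_{ij}\rangle=P\delta_{ij}$ and $\varepsilon=dP$. Collecting the identity and all scalars into a function $F(\xi)$, we have for some $\delta>0$
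\begin{equation}
 \frac1\Delta\log G=F(\xi)+\gamma\,(d\,\xi^D-D\,\bm x^2\xi^{D-2})+O(\xi^{D+\delta}),\qquad
 \gamma=\frac{\varepsilon+P}{d\,\mathrm{vol}(S^d)\,C_T},
 \label{eq:ope}
\end{equation}
with $F=-2\log\xi+\text{const}+O(\xi^\delta)$.

At $\bm x=0$, the operator $\tau^{-1}\partial_\tau-\partial_{x_1}^2$ annihilates every function of $\xi$ alone. Applying it to \cref{eq:ope} gives $1/K-E/\tau=2D\gamma\,\tau^{D-2}(1+O(\tau^\delta))$. Since $K\sim\tau/E\sim\tau^2/2\sim2/E^2$,
\begin{equation}
 K-\tau/E=-2^{D+1}D\gamma\;y^{-(D+2)/2}(1+o(1)),
\end{equation}
and this relation may be differentiated in $y$. We insert it into the difference of the two formulas in \cref{eq:solution} and use
\begin{equation}
 \Ab[y^{-j}]=\frac{\sqrt\pi\,\Gamma(j-\frac12)}{2\Gamma(j)}\,y^{1/2-j}.
 \label{eq:power}
\end{equation}
The result is
\begin{equation}
 \sigma-\frac{\rho}{N^2}=-\frac{\mathcal M}{N^{D+3}}(1+o(1)),\qquad
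 \mathcal M=\frac{2^{D+2}\,\Gamma(\frac{D+3}2)}{\sqrt\pi\,\Gamma(\frac D2)}\,\gamma .
\end{equation}
Multiplying by $N^2/\rho\sim N^3$ gives the expansion in \cref{eq:stress}. The stated value of $\GN$ follows from $\mathrm{vol}(S^d)=2\pi^{D/2}/\Gamma(D/2)$ and the duplication formula $2^{D+1}\Gamma(\frac{D+3}2)\Gamma(\frac D2+1)=\sqrt\pi\,\Gamma(D+2)$.

If no light scalar contributes, then $F=-2\log\xi+\text{const}+O(\xi^{D+\delta})$. Hence $E=2/\tau-dD\gamma\,\tau^{D-1}+o(\tau^{D-1})$, and
\begin{equation}
 \tau_E=-\frac2{E^2}+\frac{2^DdD(D+1)\gamma}{E^{D+2}}+o(E^{-D-2}).
\end{equation}
\Cref{eq:abelform,eq:power} now give $N\rho=1-\frac d2\mathcal MN^{-D}+o(N^{-D})$, as claimed.

\end{document}
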